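\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ball}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Orig}{\mathcal{O}^{\mathrm{rig}}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\tate}{\langle t\rangle}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\title[Pseudo-Barsotti--Tate representations]{A short proof of potential
diagonalisability for pseudo-Barsotti--Tate representations}
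\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartlett proved that a crystalline representation of pseudo-Barsotti--Tate
Hodge type is potentially diagonalisable if its reduction is cyclotomic-free.
We give a direct proof which needs no condition on the reduction. Using the
contraction mapping theorem, we write down a one-parameter crystalline family
which ends at an upper triangular representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $K/\Qp$ be a finite extension. The automorphy lifting theorems of
\cite{BLGGT} ask that the local representations at $p$ be \emph{potentially
diagonalisable}: over some finite extension of $K$ they should share an
irreducible component of a crystalline deformation ring with a sum of
characters.

For unramified $K$, a crystalline representation has this property if its
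Hodge--Tate weights lie in $[0,p-2]$ \cite{BLGGT}, in $[0,p-1]$ \cite{GL14},
or, under a condition on the reduction, in $[0,p]$ \cite{B20}. For arbitrary
$K$ it is known in dimension two with weights in $[0,1]$ \cite{Kis09,Gee06}
and, for $p\geq5$, in dimension three with weights $(2,1,0)$ \cite{BLL}. We
are concerned with the following weights, which were studied in dimension two
in \cite{GLS15} and in any dimension in \cite{B23}.

\begin{definition}\label{pBT}
Let $K$ have residue field $k$, residue degree $f$ and ramification index $e$.
Put $h_1=p$ and $h_j=1$ for $2\leq j\leq e$. A crystalline representation of
$G_K$ over $\Qpbar$ is \emph{pseudo-Barsotti--Tate} if the embeddings
$K\to\Qpbar$ can be listed as $\kappa_{ij}$ ($1\leq i\leq f$, $1\leq j\leq e$),
with $\kappa_{ij}|_{W(k)}$ depending only on $i$, in such a way that its
$\kappa_{ij}$-Hodge--Tate weights lie in $[0,h_j]$.
\end{definition}

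\begin{theorem}\label{main}
For every prime $p$ and every finite $K/\Qp$, pseudo-Barsotti--Tate
representations of $G_K$ are potentially diagonalisable.
\end{theorem}

Bartlett \cite{B23} proves this when the residual representation is
\emph{cyclotomic-free}, a condition which forbids certain pairs of
Jordan--H\"older factors differing by the cyclotomic character.
Theorem~\ref{main} contains his potential diagonalisability theorem and shows
that this condition can be dropped from it.

\subsection{Method}
The proof in \cite{B23} resolves the crystalline deformation ring by a moduli
space of filtered Breuil--Kisin modules and shows that this space is smooth.
This takes the integrality theorem of Gee--Liu--Savitt for the monodromy
operator, a computation of extension groups of strongly divisible modules, a
full faithfulness result modulo $p$, and Kisin's dimension formula. We use none
of these. In particular, the smoothness theorem is bypassed rather than
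reproved. Apart from standard $p$-adic Hodge theory and the formal properties
of potential diagonalisability, our only input is Kisin's description of
crystalline representations in \cite{Kis06}.

In that description a pseudo-Barsotti--Tate representation is a pair of
matrices of power series in $u$, a Frobenius $C$ and a connection $M$, related
by the differential equation \eqref{mono}. We study this equation on a single
closed disc, in three steps.
\begin{enumerate}
\item After removing unramified subrepresentations, Frobenius is topologically
nilpotent. The equation then bounds $M$ (Proposition~\ref{bound}).
\item Given this bound, $C$ is congruent to a matrix $S$ whose logarithmic
derivative has only simple poles. Conversely, by a contraction argument, every
such $S$ with the same reduction can be corrected to a solution of the equation
(Proposition~\ref{solve}).
\item The matrices $S$ are products of explicit factors. After an unramified
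base change these can be taken residually upper triangular. Multiplying their
entries below the diagonal by a parameter $t$ (Proposition~\ref{path}) gives a
crystalline family, which is the given representation at $t=1$ and is upper
triangular at $t=0$.
\end{enumerate}

Several ideas here come from earlier work. Moving to a triangular lift after
unramified base change is the strategy of \cite[1.4.3]{BLGGT} and
\cite{B20,B23}. The reduction to the nilpotent case was used by Gao and Liu
\cite{GL14} for Fontaine--Laffaille modules. The shape of $C$ which comes out of
steps (2) and (3) is that found in \cite{GLS14,GLS15,B23}, and our
factorisation is the matrix form of Bartlett's convolution filtration. The
treatment of the monodromy condition as a perturbation of an algebraic
condition goes back to \cite{LLLM}; see also \cite{BL22,BLL}. The closest recent
work in that direction is by Pham and Yin \cite{PY}. They obtain mod $p$ local
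models, and cases of the Breuil--M\'ezard conjecture, for regular weights whose
ranges sum to at most $p+e-1$ above each embedding of $k$, with at least one
inequality strict. Our estimates take place at the boundary of the same range,
with nilpotence in place of strictness. What this note contributes is the
elementary form of steps (1) and (2), and the observation that they lead to
Theorem~\ref{main} without any moduli of Breuil--Kisin modules.

\section{Notation}

\subsection{General conventions}
Put $K_0=W(k)[\frac1p]$. Choose any uniformiser $\pi$ of $K$, with monic
Eisenstein polynomial $E\in W(k)[u]$, and a compatible system $\pi^\flat$ of
$p$-power roots of $\pi$. These roots generate an extension $K_\infty$ of $K$.
The functor $D_{\crys}$ is covariant, and Hodge--Tate weights are the jumps of
the Hodge filtration, so the cyclotomic character has weight $-1$.

\subsection{Coefficients}
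Representations have coefficients in a finite extension $F/\Qp$ which contains
every $\kappa_{ij}(K)$. Its ring of integers, uniformiser and residue field are
$\OO$, $\varpi$ and $\FF$. Put
\[
\Lambda=W(k)\otimes_{\Zp}\OO=\prod_{i=1}^f\OO,\qquad \fS=\Lambda[[u]].
\]
The Frobenius $\varphi$ is $\OO$-linear, permutes the factors of $\Lambda$
cyclically, and sends $u$ to $u^p$. We write $x'$ for $dx/du$ and $x(0)$ for
the value of $x$ at $u=0$. Set $\pi_j=(\kappa_{ij}(\pi))_i\in\Lambda$ and
$E_j=u-\pi_j$, so that $E=\prod_jE_j$, and set
\[
P=\prod_{j=1}^eE_j^{h_j}=E_1^{p-1}E.
\]

If $X$ is a $\varpi$-adically complete $\OO$-module or an $F$-Banach space,
$X\tate$ denotes the power series in $t$ whose coefficients lie in $X$ and tend
to zero. Operators on $X$ act coefficientwise on $X\tate$; in particular
$\varphi(t)=t$. Evaluation at $t=a$ is written $x|_a$.

\subsection{Norms}\label{norms}
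Write $|\pi|$ for the common absolute value of the $\kappa_{ij}(\pi)$. Fix a
real number $r$ with
\[
r^p<|\pi|<r^{p-1},\qquad\text{and put}\qquad
\epsilon=\max\bigl\{r,\ |\varpi|,\ r^p/|\pi|,\ |\pi|/r^{p-1}\bigr\}<1 .
\]
Give $\Lambda[\frac1p]=\prod_iF$ the maximum norm $|\cdot|$. Let $\RR$ be the
Banach algebra of series $\sum a_nu^n$ over $\Lambda[\frac1p]$ with
$|a_n|r^n\to0$, normed by $\|\sum a_nu^n\|=\max|a_n|r^n$. Both norms are
extended to series in $t$, and to matrices, by taking the maximum over
coefficients. We will use the following facts.
\begin{itemize}
\item Elements of $\fS\tate$ have norm at most $1$, and
$\|\varphi(x)\|\leq\|x\|$ on $\RR\tate$.
\item As $|\pi|<r$, each $x\in\RR\tate$ has a Taylor expansion
$\sum x_nE_1^n$ with $x_n\in\Lambda\tate[\frac1p]$, and
$\|x\|=\max|x_n|r^n$. In particular $\|E_1x\|=r\|x\|$.
\item As $r^p<|\pi|$, the element $\varphi(E)=\prod_j(u^p-\varphi(\pi_j))$ is a
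unit of $\RR$. Moreover $c=p/\varphi(E)$ satisfies $c(0)\in\Lambda^\times$ and
$\|c-c(0)\|\leq\epsilon$.
\end{itemize}

\subsection{Period rings}
Let $\Orig\subset\RR$ be the ring of series converging on the open unit disc.
It contains $\lambda=\prod_{n\geq0}\varphi^n(E/E(0))$, and $\lambda/E$ is a
unit of $\RR$. Let $\OO^\flat$ be the ring of integers of the algebraically
closed field $\mathbb{C}_p^\flat$, and put
\[
\mathbb{A}=W(\OO^\flat)\otimes_{\Zp}\OO,\qquad
\mathbb{B}=A_{\crys}\otimes_{\Zp}F .
\]
Then $\mathbb{B}$ is an $F$-Banach algebra with unit ball
$A_{\crys}\otimes_{\Zp}\OO$, on which $G_K$ acts continuously and
isometrically. Sending $u$ to $[\pi^\flat]$ defines a $\varphi$-equivariant map
$\fS\to\mathbb{A}$. Since $u^{ep}\in pA_{\crys}$, it extends to a continuous map
$\Orig\to\mathbb{B}$.

\section{Breuil--Kisin modules with connection}

\subsection{Basic definitions}

\begin{definition}
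A matrix $C\in\Mat_d(\fS\tate)$ has \emph{height $\leq P$} if there is a
(necessarily unique) $C^*\in\Mat_d(\fS\tate)$ with $CC^*=C^*C=P$. A
\emph{connection} for $C$ is a matrix $M\in\Mat_d(\RR\tate)$ satisfying the
\emph{monodromy equation}
\begin{equation}\label{mono}
E_1^{p-1}M=\bigl(C\,\Gamma(M)-C'\bigr)C^*,
\qquad\text{where }\ \Gamma(M)=c\,u^{p-1}\varphi(M).
\end{equation}
\end{definition}

These definitions apply in particular to matrices not involving $t$, and they
are preserved by evaluation at $t=a$.

\subsection{Kisin's theory in matrix form}

\begin{theorem}[Kisin]\label{kisin}
A matrix $C\in\Mat_d(\fS)$ of height $\leq P$, together with a connection
$M\in\Mat_d(\RR)$, determines a $d$-dimensional crystalline representation
$V(C,M)$ of $G_K$ over $F$, and the following hold.
\begin{enumerate}
\item $D_{\crys}(V(C,M))$ is $\Lambda[\frac1p]^d$ with Frobenius
$x\mapsto C(0)\varphi(x)$. If $C$ and $M$ are upper triangular then $V(C,M)$ is
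a successive extension of characters.
\item Let $T$ be a $G_K$-stable $\OO$-lattice in a crystalline representation
$V$ whose $\kappa_{ij}$-weights lie in $[0,h_j]$. There is a finite free
$\fS$-module $\fM$ with a semilinear Frobenius, such that
$(\fM/\varpi)[\frac1u]$ is the \'etale $\varphi$-module of
$(T/\varpi)|_{G_{K_\infty}}$. The matrix $C$ of Frobenius in any basis of $\fM$
has height $\leq P$ and admits a connection $M$ with $V\cong V(C,M)$.
\item The row vectors $x\in\mathbb{A}^d$ with $\varphi(x)=xC$ form a free
$\OO$-module $T(C)$ of rank $d$. There is a unique $\Xi\in\Mat_d(\Orig)$ with
$\Xi(0)=1$ and $C\varphi(\Xi)=\Xi\,C(0)$. The map $x\mapsto x\Xi$ embeds
$T(C)[\frac1p]$ in $\mathbb{B}^d$, and its image is a $G_K$-stable subspace
isomorphic to the dual of $V(C,M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We only have to translate from \cite{Kis06}. Coefficients are carried along by
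functoriality, as in \cite[\S2]{BL22}.

Give $\mathcal{M}=(\Orig)^d$ the Frobenius $x\mapsto C\varphi(x)$. Kisin
considers operators $N_\nabla$ on $\mathcal{M}$ over the derivation
$-u\lambda\frac{d}{du}$ which satisfy
$N_\nabla\varphi=\frac{pE}{E(0)}\varphi N_\nabla$. Those which vanish modulo $u$
are the operators $-u(\lambda\frac{d}{du}+H)$ with $H\in\Mat_d(\Orig)$ and
\begin{equation}\label{Heq}
PH=\Bigl(\tfrac{pE}{E(0)}u^{p-1}C\varphi(H)-\lambda C'\Bigr)C^* .
\end{equation}
Over $\RR$, the substitution $H=(\lambda/E)M$ turns \eqref{Heq} into
\eqref{mono}. Moreover every solution of \eqref{Heq} over $\RR$ has entries in
$\Orig$. Indeed, if $H$ converges on $|u|\leq s$, with $r\leq s<1$, then the
right side converges on $|u|\leq s^{1/p}$. So does $H$, because the zeros of $P$
lie in the smaller disc. Thus connections for $C$ correspond exactly to
operators $N_\nabla$ which vanish modulo $u$.

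By \cite[1.2.15]{Kis06}, reduction modulo $u$ is an exact equivalence from
$(\varphi,N_\nabla)$-modules of finite $E$-height over $\Orig$ to effective
filtered $(\varphi,N)$-modules, with $N=N_\nabla\bmod u$. By
\cite[1.3.8, 1.3.13]{Kis06}, the weakly admissible objects correspond to those
whose underlying $\varphi$-module descends to one of finite $E$-height over
$\fS$. Hence $(C,M)$ gives a weakly admissible $D$ with $N=0$, and so a
crystalline representation $V(C,M)$. If $C$ and $M$ are upper triangular, their
upper left blocks give a full flag of subrepresentations. This proves (1).

In (2), $\fM$ is the Breuil--Kisin module of $T$ \cite[1.2.1]{Kis10}. By
\cite[1.2.1, 1.2.2]{Kis06}, the elementary divisors at $u=\kappa_{ij}(\pi)$ of
the $i$-th component of $C$ have the $\kappa_{ij}$-weights as exponents. So
$PC^{-1}\in\Mat_d(\fS[\frac1E])$ has no poles, and it lies in $\Mat_d(\fS)$ by
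Weierstrass division.

In (3), the rank of $T(C)$ is given by \cite[2.1.4]{Kis06} and $\Xi$ is the
matrix of the map $\xi$ of \cite[1.2.6]{Kis06}. The map $x\mapsto x\Xi$ is
composition with $\xi$, which is the bijection onto
$\operatorname{Hom}_{\operatorname{Fil},\varphi}(D,B_{\crys}^+)$ of
\cite[2.1.5]{Kis06}. Here $\Qp$-linear and $F$-linear duals are identified by
the trace.
\end{proof}

\section{Solving the monodromy equation}

In Sections~\ref{secbound} and~\ref{secsolve} we fix $C\in\Mat_d(\fS)$ of
height $\leq P$ which is \emph{nilpotent}, in the sense that for some $m\geq1$
\[
C(0)\,\varphi(C(0))\cdots\varphi^{m-1}(C(0))\equiv0\mod\varpi .
\]

\subsection{A bound on connections}\label{secbound}
The factors $E_1^{p-1}$ and $u^{p-1}$ on the two sides of \eqref{mono} nearly
cancel on the disc of radius $r$. What is left of the term
$C\,\Gamma(M)C^*$ is close to the additive operator
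\[
L(M)=c(0)\,C(0)\,\varphi(M)\,C^*(0)
\]
on $\Mat_d(\RR\tate)$. We have $\|L(M)\|\leq\|M\|$ and, by nilpotence,
$\|L^m(M)\|\leq\epsilon\|M\|$.

\begin{lemma}\label{approx}
Let $B\in\Mat_d(\fS\tate)$ have height $\leq P$, with $B\equiv C\bmod\varpi$.
Then for all $M\in\Mat_d(\RR\tate)$
\[
\|B\,\Gamma(M)B^*-E_1^{p-1}L(M)\|\leq\epsilon\,r^{p-1}\|M\| .
\]
\end{lemma}

\begin{proof}
We have $P(B^*-C^*)=B^*(C-B)C^*$, and $P$ is not a zero divisor modulo
$\varpi$, so $B^*\equiv C^*\bmod\varpi$. Therefore $B-C(0)$, $B^*-C^*(0)$ and
$c-c(0)$ all have norm at most $\epsilon$. Also
$\|u^{p-1}-E_1^{p-1}\|\leq|\pi|r^{p-2}\leq\epsilon r^{p-1}$. Now replace these
four factors of $B\,c\,u^{p-1}\varphi(M)B^*$ one at a time.
\end{proof}

\begin{proposition}\label{bound}
Every connection for $C$ lies in the ball
\[
\Ball=\{M\in\Mat_d(\RR\tate):\|M\|\leq r^{1-p}\}.
\]
\end{proposition}

\begin{proof}
Let $M$ be a connection and put $b=\max\{\epsilon\|M\|,r^{1-p}\}$. Since
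$\|C'C^*\|\leq1$, equation \eqref{mono} and Lemma~\ref{approx} give
$\|M-L(M)\|\leq b$. Then
\[
M=L^m(M)+\sum_{n=0}^{m-1}L^n\bigl(M-L(M)\bigr)
\]
shows that $\|M\|\leq b$. As $\epsilon<1$, this forces $\|M\|\leq r^{1-p}$.
\end{proof}

\subsection{Naive vs.\ true monodromy}\label{secsolve}
Equation \eqref{mono} requires its right side to be divisible by $E_1^{p-1}$.
Dropping the term $\Gamma(M)$ from this requirement gives a condition on the
Frobenius matrix alone.

\begin{definition}
A matrix $S\in\Mat_d(\fS\tate)$ is a \emph{naive solution} if it has height
$\leq P$ and $S'S^*\equiv0\bmod E_1^{p-1}$ in $\Mat_d(\RR\tate)$.
\end{definition}

We pass between naive and true solutions by multiplying by the following
polynomial.

\begin{lemma}\label{Ylemma}
For $M\in\Ball$ there is a unique
$Y(M)=1+\sum_{n=1}^{p-1}y_n(M)E_1^n$, with
$y_n(M)\in\Mat_d(\Lambda\tate[\frac1p])$, such that
\[
Y(M)'\equiv Y(M)\,\Gamma(M)\mod E_1^{p-1}.
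\]
For $M,N\in\Ball$ we have $|y_n(M)-y_n(N)|\leq|\pi|\,\|M-N\|$. Moreover
$Y(M)$ lies in $1+\varpi\Mat_d(\fS\tate)\subset\GL_d(\fS\tate)$.
\end{lemma}

\begin{proof}
For any $M\in\Mat_d(\RR\tate)$ write $\Gamma(M)=\sum\gamma_n(M)E_1^n$. The
coefficient of $E_1^l$ in $c\,\varphi(M)$ has norm at most
$r^{-l}\|M\|\leq|\pi|^{-l}\|M\|$. Multiplying by $u^{p-1}=(E_1+\pi_1)^{p-1}$
gives
\[
|\gamma_n(M)|\leq|\pi|^{p-1-n}\|M\|\leq|\pi|\,\|M\|\qquad(0\leq n\leq p-2).
\]
The $\gamma_n$ are additive in $M$, and on $\Ball$ this bound is at most
$\epsilon$. With $y_0=1$, the required congruence reads
\[
n\,y_n=\sum_{l=0}^{n-1}y_l\,\gamma_{n-1-l}\qquad(1\leq n\leq p-1).
\]
As $n$ is prime to $p$, this determines $y_n$ as a non-commutative polynomial
in $\gamma_0,\dots,\gamma_{p-2}$ with coefficients in $\Zp$ and no constant
term. Such polynomials are $1$-Lipschitz on the unit ball, which gives the
estimate. Taking $N=0$ yields $|y_n(M)|<1$, so $\varpi$ divides $y_n(M)$.
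\end{proof}

If $S$ has height $\leq P$ and $M\in\Ball$, then $B=S\,Y(M)$ has height
$\leq P$, with $B^*=Y(M)^{-1}S^*$. Writing $Y=Y(M)$, the Leibniz rule gives
\begin{equation}\label{key}
\begin{aligned}
\bigl(B\,\Gamma(M)-B'\bigr)B^*
&=S\bigl(Y\Gamma(M)-Y'\bigr)Y^{-1}S^*-S'S^*\\
&\equiv-S'S^*\mod E_1^{p-1}.
\end{aligned}
\end{equation}
In particular, if $M$ is a connection for $C$, then $M\in\Ball$ and
$C\,Y(M)^{-1}$ is a naive solution. Here is the converse.

\begin{proposition}\label{solve}
Let $S\in\Mat_d(\fS\tate)$ be a naive solution with $S\equiv C\bmod\varpi$.
There is a unique $M\in\Ball$ which is a connection for $S\,Y(M)$. If $S$ is
upper triangular, then so are $M$ and $S\,Y(M)$.
\end{proposition}

\begin{proof}
For $M\in\Ball$ put $B_M=S\,Y(M)$ and
\[
\Psi(M)=E_1^{1-p}\bigl(B_M\Gamma(M)-B_M'\bigr)B_M^* .
\]
This has entries in $\RR\tate$ by \eqref{key}. It lies in $\Ball$ because $B_M$,
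$B_M'$, $B_M^*$ and $\Gamma(M)$ have norm at most $1$. We must show that
$\Psi:\Ball\to\Ball$ has a unique fixed point.

Let $M,N\in\Ball$ and $\delta=\|M-N\|$. By Lemma~\ref{Ylemma}, the differences
\[
Y(M)-Y(N),\qquad Y(M)'-Y(N)',\qquad Y(M)^{-1}-Y(N)^{-1}
\]
have norm at most $|\pi|\delta\leq\epsilon r^{p-1}\delta$. The same then holds
for $B_M-B_N$, $B_M'-B_N'$ and $B_M^*-B_N^*$. Hence
\[
\bigl\|E_1^{p-1}\bigl(\Psi(M)-\Psi(N)\bigr)-B_M\,\Gamma(M-N)\,B_M^*\bigr\|
\leq\epsilon r^{p-1}\delta ,
\]
and Lemma~\ref{approx} gives
\[
\|\Psi(M)-\Psi(N)-L(M-N)\|\leq\epsilon\delta .
\]
So $\Psi$, like $L$, does not increase distances. By induction on $n$ we obtain
\[
\|\Psi^n(M)-\Psi^n(N)-L^n(M-N)\|\leq\epsilon\delta .
\]
For $n=m$ this shows that $\|\Psi^m(M)-\Psi^m(N)\|\leq\epsilon\delta$. As
$\Ball$ is complete, $\Psi$ has a unique fixed point, namely
$\lim_n\Psi^{mn}(0)$.

The map $M\mapsto Y(M)$ preserves upper triangular matrices, and so does $\Psi$
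when $S$ is upper triangular. This gives the last assertion.
\end{proof}

\subsection{Deforming naive solutions}
Naive solutions can be factorised, one root of $E$ at a time. The reason is the
familiar fact that a lattice stable under $v\frac{d}{dv}$ comes from a flag. For
$\nu\in\mathbb{Z}^d$ write
$v^\nu=\operatorname{diag}(v^{\nu_1},\dots,v^{\nu_d})$.

\begin{lemma}\label{factor}
Let $h\geq1$, and let $Q\in\OO[v]$ have non-zero constant term. Suppose that
$S\in\GL_d(F((v)))$, that $S$ and $v^hQS^{-1}$ have entries in $\OO[[v]]$, and
that $v\frac{dS}{dv}S^{-1}$ has entries in $F[[v]]$. (The last condition is
automatic if $h=1$.) Then
\[
S=B\cdot g\,v^\nu g^{-1},
\]
where $\nu\in\{0,\dots,h\}^d$, the matrix $g\in\GL_d(\OO)$ is upper triangular
modulo $\varpi$, and both $B$ and $QB^{-1}$ have entries in $\OO[[v]]$.
\end{lemma}

\begin{proof}
The lattice $\mathcal{L}=S^{-1}F[[v]]^d$ lies between $F[[v]]^d$ and
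$v^{-h}F[[v]]^d$, and the last hypothesis makes it stable under
$v\frac{d}{dv}$. On $v^{-h}F[[v]]^d/F[[v]]^d$ this operator is diagonalisable,
with eigenspaces $v^{-n}F^d$. Therefore
\[
\mathcal{L}=F[[v]]^d+\sum_{n=1}^hv^{-n}W_n,\qquad
W_n=\{w\in F^d:v^{-n}w\in\mathcal{L}\},
\]
and $F^d=W_0\supset W_1\supset\dots\supset W_h$. Let $\overline{W}_n$ be the
image of $W_n\cap\OO^d$ in $\FF^d$; it has the same dimension as $W_n$.

Any two flags in a vector space have a common adapted basis. So there is an
upper triangular $\overline{g}\in\GL_d(\FF)$ such that each $\overline{W}_n$ is
spanned by some of its columns. Let $\nu_l$ be the largest $n\leq h$ for which
$\overline{W}_n$ contains the $l$-th column, and lift that column to
$W_{\nu_l}\cap\OO^d$. This gives $g\in\GL_d(\OO)$ with
$\mathcal{L}=g\,v^{-\nu}F[[v]]^d$. Thus $B=S\,g\,v^{-\nu}g^{-1}$ lies in
$\GL_d(F[[v]])$. Both $B$ and $QB^{-1}=g\,v^{\nu-h}g^{-1}\cdot v^hQS^{-1}$ then
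have entries in $\OO[[v]][\frac1v]\cap F[[v]]=\OO[[v]]$.
\end{proof}

\begin{proposition}\label{path}
Let $S\in\Mat_d(\fS)$ be a naive solution which is upper triangular modulo
$\varpi$. There is a naive solution $\widetilde{S}\in\Mat_d(\fS\tate)$ such that
$\widetilde{S}\equiv S\bmod\varpi$, $\widetilde{S}|_1=S$, and
$\widetilde{S}|_0$ is upper triangular.
\end{proposition}

\begin{proof}
In each factor $\OO[[u]]$ of $\fS$, apply Lemma~\ref{factor} successively for
$j=1,\dots,e$, with $v=E_j$, $h=h_j$ and $Q=\prod_{l>j}E_l$, each time to the
matrix $B$ left by the previous step. The last hypothesis of the lemma holds for
$j=1$ because $S$ is a naive solution, and for $j>1$ because $h_j=1$. We obtain
\begin{equation}\label{product}
S=X\,\Delta_e\cdots\Delta_1,\qquad \Delta_j=g_jE_j^{\nu_j}g_j^{-1}.
\end{equation}
Here $X\in\GL_d(\fS)$, each $g_j\in\GL_d(\Lambda)$ is upper triangular modulo
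$\varpi$, and $\nu_j$ is an $f$-tuple of elements of $\{0,\dots,h_j\}^d$, which
we view as a diagonal matrix over $\Lambda$. Modulo $\varpi$, the matrices $S$
and $\Delta_j$ are upper triangular and become invertible when $u$ is inverted.
So $X$ is also upper triangular modulo $\varpi$.

Multiply the entries of $X$ and of every $g_j$ below the diagonal by $t$. This
does not change them modulo $\varpi$, so they remain invertible. Keep the same
names for the new matrices, and let $\widetilde{S}$ be the new product
\eqref{product}. It remains to see that $\widetilde{S}$ is a naive solution. It
has height $\leq P$ because each $E_j^{h_j}\Delta_j^{-1}$ is integral. Write
$\widetilde{S}=B\Delta_1$, so that $B$ and $(E/E_1)B^{-1}$ have entries in
$\fS\tate$. Since $E_1\Delta_1'\Delta_1^{-1}=g_1\nu_1g_1^{-1}$, we get
\[
\widetilde{S}'\widetilde{S}^*
=E_1^{p-1}\bigl(E_1B'+B\,g_1\nu_1g_1^{-1}\bigr)\cdot(E/E_1)B^{-1},
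\]
which is divisible by $E_1^{p-1}$.
\end{proof}

\section{Applications}

\subsection{Constructing crystalline families}
We now check that the Galois action on $V(C,M)$ varies analytically with the
matrices. We read it off from a family of period matrices; compare
\cite[\S2]{Kis08}.

\begin{proposition}\label{family}
Let $C\in\Mat_d(\fS\tate)$ have height $\leq P$ and a connection $M$. Suppose
that $\overline{C}=C\bmod\varpi$ does not involve $t$. Then there is a
continuous homomorphism $\rho:G_K\to\GL_d(F\tate)$ with
$\rho|_a\cong V(C|_a,M|_a)$ for all $a\in\OO$.
\end{proposition}

\begin{proof}
The map $z\mapsto\varphi(z)-z\overline{C}$ is surjective on
$(\mathbb{A}/\varpi)^d=\OO^\flat\otimes_{\FF_p}\FF^d$. Indeed, in coordinates
given by an $\FF_p$-basis of $\FF^d$, a fibre is cut out by equations
$z_l^p=\sum_nb_{ln}z_n+w_l$. These define a non-zero finite free
$\OO^\flat$-algebra, which has an $\OO^\flat$-point because
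$\mathbb{C}_p^\flat$ is algebraically closed. The map is therefore also
surjective on $(\mathbb{A}/\varpi)[t]^d$.

Let $U_0$ be a matrix whose rows are a basis of $T(C|_0)$. These rows are
$\FF$-linearly independent modulo $\varpi$, since $\mathbb{A}^d/T(C|_0)$ is
torsion-free. By the surjectivity just proved, successive approximation modulo
powers of $\varpi$ gives $U\in\Mat_d(\mathbb{A}\tate)$ with
\[
\varphi(U)=UC,\qquad U\equiv U_0\mod\varpi .
\]
If $a$ is an integer of a finite extension $F'/F$, the rows of $U|_a$ are
independent modulo the maximal ideal. So they form an $F'$-basis of
$T(C|_a)[\frac1p]$, formed with coefficients in $F'$.

Next put $\Xi_0=1$ and $\Xi_{n+1}=C\varphi(\Xi_n)C(0)^{-1}$. Since $P(0)$
divides $p^p$, the matrix $p^pC(0)^{-1}$ is integral. By induction,
\[
\Xi_{n+1}-\Xi_n\in p^{-p(n+1)}u^{p^n}\Mat_d(\fS\tate).
\]
As $u^{ep}\in pA_{\crys}$, the $\Xi_n$ converge to some
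$\Xi\in\Mat_d(\mathbb{B}\tate)$. At $t=a$ they also converge over $\Orig$, to
the matrix of Theorem~\ref{kisin}(3). Put $\Omega=U\Xi$. By that theorem, for
every $a$ as above, the rows of $\Omega|_a$ are a basis of a $G_K$-stable
subspace of $\mathbb{B}^d\otimes_FF'$ which is dual to $V(C|_a,M|_a)$.

Since $F$ is discretely valued, the Banach space $\mathbb{B}^d$ has an
orthonormal basis. Expanding the rows of $\Omega$ in it gives a matrix over
$F\tate$ with $d$ rows. This matrix has rank $d$ at every maximal ideal, so
finitely many of its $d\times d$ minors generate the unit ideal. By Cramer's
rule there is a continuous $F\tate$-linear map
$\ell:\mathbb{B}^d\tate\to F\tate^d$, involving only finitely many coordinates,
which sends the rows of $\Omega$ to the standard basis. Applying $\ell$ row by
row, define
\[
\rho(\sigma)=\ell\bigl(\sigma^{-1}(\Omega)\bigr)\in\Mat_d(F\tate).
\]
This is continuous in $\sigma$. For $a\in\OO$, stability of the row space gives
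$\sigma^{-1}(\Omega|_a)=\rho(\sigma)|_a\cdot\Omega|_a$. Hence $\rho|_a$ is the
dual of the representation on the row space, that is,
$\rho|_a\cong V(C|_a,M|_a)$. Finally $\rho$ is a homomorphism because every
$\rho|_a$ is one.
\end{proof}

\subsection{Potential diagonalisability}
Let $R$ be the framed deformation ring over $\OO$ of a residual
representation. For a Hodge type $\mu$, let $R^\mu$ be the reduced $\OO$-flat
quotient whose $\Qpbar$-points are the crystalline lifts of type $\mu$
\cite{Kis08}. Two crystalline lifts \emph{connect} if they lie on a common
irreducible component of some $\operatorname{Spec}(R^\mu\otimes_{\OO}\Qpbar)$. A
representation is potentially diagonalisable if its restriction to some open
subgroup connects to a sum of crystalline characters.

We use the following formal facts from \cite[\S1.4]{BLGGT}. Connecting is an
equivalence relation, compatible with direct sums and with restriction to open
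subgroups. Potential diagonalisability does not depend on the choice of lattice
\cite[1.4.1]{BLGGT}.

\begin{lemma}\label{connect}
\leavevmode
\begin{enumerate}
\item Let $\rho:G_K\to\GL_d(F\tate)$ be continuous, with $\rho|_a$ crystalline
for all $a\in\OO$. If $\rho|_0$ is potentially diagonalisable, so is $\rho|_1$.
\item \textup{(cf.\ \cite[2.1.2]{GL14})} A crystalline representation which is
an extension of potentially diagonalisable representations is potentially
diagonalisable.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite $K'/K$ with $\rho(G_{K'})\subset1+\varpi\Mat_d(\OO\tate)$.
Modulo $\varpi^n$ this image is finite, so its entries generate a finite local
$\OO$-algebra with residue field $\FF$. Thus $\rho|_{G_{K'}}$ comes from a map
$R\to\OO\tate$, where $R$ is the framed deformation ring of the trivial
representation of $G_{K'}$.

There are only countably many Hodge types, so one of them, say $\mu$, occurs for
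infinitely many $a\in\OO$. A non-zero element of $\OO\tate$ has finitely many
zeros, so the map factors through $R^\mu$. As $\OO\tate\otimes_{\OO}\Qpbar$ is a
domain, $\rho|_0$ and $\rho|_1$ connect over $K'$. This proves (1).

For (2), write the representation as
$\left(\begin{smallmatrix}\alpha&b\\0&\beta\end{smallmatrix}\right)$ and apply
(1) to $\left(\begin{smallmatrix}\alpha&tb\\0&\beta\end{smallmatrix}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ be pseudo-Barsotti--Tate of dimension $d$, defined over $F$, and let $T$
be a stable lattice. We use induction on $d$, for all $K$ at once. The case
$d=1$ is trivial.

We may enlarge $F$. We may also replace $K$ by a finite unramified extension,
since this preserves Definition~\ref{pBT}. After such an extension, $G_K$ and
its inertia subgroup have the same image on the semisimplification of
$T/\varpi$, and this image is cyclic of order prime to $p$. So we may assume
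that $T/\varpi$ is a successive extension of characters, and that $F$ contains
the eigenvalues of the linear operator $\varphi^f$ on $D=D_{\crys}(V)$.

Suppose first that one of these eigenvalues is a unit. An eigenvector in one of
the $f$ factors of $D$, together with its images under $\varphi$, spans a
$\varphi$-stable $\Lambda[\frac1p]$-submodule $D'$ of rank one with $t_N(D')=0$.
The weights are non-negative and $D$ is weakly admissible, so
$0\leq t_H(D')\leq t_N(D')=0$. Thus $D'$ is weakly admissible and $V$ has a
one-dimensional subrepresentation. The quotient is pseudo-Barsotti--Tate, and we
conclude by induction and Lemma~\ref{connect}(2).

Now suppose that no eigenvalue is a unit. Take $\fM$ as in
Theorem~\ref{kisin}(2). Under Fontaine's equivalence \cite{Fon90}, a stable full
flag of $T/\varpi$ gives a $\varphi$-stable full flag of
$(\fM/\varpi)[\frac1u]$. Intersect it with $\fM/\varpi$, choose an adapted
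basis, and lift this basis to $\fM$. Then $V\cong V(C,M)$ with $C$ upper
triangular modulo $\varpi$. The matrix of $\varphi^f$ on $D$ is the integral
matrix $C(0)\varphi(C(0))\cdots\varphi^{f-1}(C(0))$. It has no unit eigenvalue,
so $C$ is nilpotent.

By Proposition~\ref{bound} we have $M\in\Ball$. By \eqref{key},
$S=C\,Y(M)^{-1}$ is a naive solution, and $S\equiv C\bmod\varpi$. Let
$\widetilde{S}$ be the family given by Proposition~\ref{path}.
Proposition~\ref{solve} provides $\widetilde{M}\in\Ball$ which is a connection
for
\[
\widetilde{C}=\widetilde{S}\,Y(\widetilde{M})\equiv C\mod\varpi .
\]
For $a\in\OO$, the matrix $\widetilde{M}|_a\in\Ball$ is a connection for
$\widetilde{S}|_a\,Y(\widetilde{M}|_a)$. It is therefore the unique matrix which
Proposition~\ref{solve} attaches to $\widetilde{S}|_a$. For $a=1$ this gives
$(\widetilde{C}|_1,\widetilde{M}|_1)=(C,M)$. For $a=0$ it shows that
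$\widetilde{C}|_0$ and $\widetilde{M}|_0$ are upper triangular.

Apply Proposition~\ref{family} to $(\widetilde{C},\widetilde{M})$. We obtain a
crystalline family $\rho$ in which $\rho|_1\cong V$ and, by
Theorem~\ref{kisin}(1), $\rho|_0$ is a successive extension of characters. Then
$\rho|_0$ is potentially diagonalisable by Lemma~\ref{connect}(2), and so is $V$
by Lemma~\ref{connect}(1).
\end{proof}

\end{document}
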